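\documentclass[11pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{corollary}{Corollary}
\newtheorem{ntheorem}{Theorem}
\newtheorem{nproposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\aff}{\operatorname{aff}}
\renewcommand{\Im}{\mathrm{Im}}

\begin{document}
\title{The dimension of the tropical restricted Boltzmann machine}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the piecewise linear map $g$ which sends $k+1$ affine
functions $\ell_0,\ldots,\ell_k$ on $\R^n$ to the function
$\ell_0+\sum_{i\geq 1}\max(0,\ell_i)$ on the vertices of the
$n$-cube. Its image, modulo constants, is the tropical restricted
Boltzmann machine. Cueto, Morton and Sturmfels conjectured that
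this model has dimension $\min(nk+n+k,\,2^n-1)$.

We prove the conjecture for all $n$ and $k$. The map $g$ is linear
on the regions of a hyperplane arrangement, and we find a region
where it has maximal rank. The construction combines a linear code,
a greedy dissection into simplices, and a comparison of the images
of neighboring regions.
\end{abstract}

\section{Introduction}\label{sec:intro}

0. Let $Q_n=\{0,1\}^n$. This paper concerns the map
$g:\R^{(k+1)(n+1)}\rightarrow\R^{Q_n}$ given by
\[
g(\ell_0,\ldots,\ell_k)(v)=\ell_0(v)+\sum_{i=1}^k\max(0,\ell_i(v))
\qquad\mathrm{for}\,\,\,v\in Q_n,
\]
where the $\ell_i$ are affine functions on $\R^n$. Our main result,
Theorem \ref{main}, is that
\[
\dim\Im(g)=\min\big((k+1)(n+1),\,2^n\big)
\qquad\textrm{for all } n\geq1,\ k\geq0.
\]

Section \ref{sec:regions} describes the regions where $g$ is linear
and the spans of their images. Section \ref{sec:walls} shows how to
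gain rank by crossing walls between regions. In Section
\ref{sec:spare} we use this to reach maximal rank on subsets of the
cube which have somewhat more points than there are parameters.
Section \ref{sec:code} reduces the whole cube, where there is
almost nothing to spare, to such a subset. Section
\ref{sec:dimension} completes the proof.

We first recall where the question comes from.

\medskip

\noindent 1. The \emph{restricted Boltzmann machine} $M_n^k$ is the
graphical model on the complete bipartite graph with $n$ observed
and $k$ hidden binary variables; see \cite{Montufar} for a survey.
Tropicalizing its parameterization, in the sense of Pachter and
Sturmfels \cite{Pachter}, gives the map $g$. The \emph{tropical
model} $TM_n^k$ is $\Im(g)$ modulo the constant functions. Cueto,
Morton and Sturmfels observed that
\begin{equation}\label{chain}
\dim TM_n^k\leq\dim M_n^k\leq\min(nk+n+k,\,2^n-1).
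\end{equation}

\begin{conjecture} \cite[Conjecture 2.2]{CMS}
Both inequalities in (\ref{chain}) are always equalities.
\end{conjecture}

They settled the cases that can be reached with error-correcting
and covering codes. A \emph{ball} will always mean a Hamming ball
of radius $1$.

\begin{theorem} \cite{CMS}
The conjecture holds if $Q_n$ contains $k+1$ disjoint balls, or is
covered by $k$ balls. It holds for all $k$ if $n+1$ is a power of
$2$.
\end{theorem}

The second inequality has since been settled.

\begin{theorem} \cite{MM}
For all $n$ and $k$, $\dim M_n^k=\min(nk+n+k,\,2^n-1)$.
\end{theorem}

Mont\'ufar and Morton prove this by a comparison with the secant
varieties of $(\mathbb{P}^1)^n$, whose dimensions were found by
Catalisano, Geramita and Gimigliano \cite{CGG}. This gives the
dimension of the tropical variety of $M_n^k$. It gives no lower
bound for $TM_n^k$, which is in general a proper subset of that
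variety. To our knowledge, the conjecture has remained open in
general between the packing and covering bounds.

\medskip

\noindent 2. Our point of departure is Ardila's study \cite{Ardila}
of the tropical morphism $\min(a_i+b_j,A_i+B_j)$. Up to sign, this
is the analog of the case $k=1$ for a product of two simplices. He
records a region of linearity as a two-coloring of the matrix
entries, and reads the span of its image from the monochromatic
rectangles. He then compares neighboring regions, whose colorings
differ in one entry. Our setting is similar, with $k$ simultaneous
colorings of the cube. Comparing neighboring regions lets us treat
part of the image as a coordinate subspace of our choice. The
affine relations inside monochromatic faces then carry these
coordinates to the places where they are needed.

\medskip

\noindent 3. Several ideas are borrowed. The use of
partitions of point configurations to compute tropical dimensions
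is due to Develin \cite{Develin} and Draisma \cite{Draisma}.
Laface, Massarenti and Rischter \cite{LMR} bound secant dimensions
by removing simplices until the remaining points lie in a
hyperplane; Proposition \ref{caps} is a variant of their step.
Proposition \ref{wall} rests on the alternating sums over flags of
Varchenko and Gelfand \cite{VG}. Proposition \ref{descent} is
modeled on the induction of Abo, Ottaviani and Peterson \cite{AOP}.
The plan of Section \ref{sec:code}, setting aside a structure which
can take up an arbitrary small remainder, is the absorbing method
of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}.

\section{The morphism and its regions.}\label{sec:regions}

Throughout, $S$ is a set of vertices of a cube. Its \emph{rank} is
$\rk S=\dim\aff S+1$, and a \emph{basis} of $S$ is a maximal
affinely independent subset. Since $\aff S$ projects injectively to
some $\rk S-1$ coordinates,
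\begin{equation}\label{size}
|S|\leq 2^{\rk S-1}.
\end{equation}
For $B\subseteq S$, let $1_B$ be the indicator function of $B$, and
let $\R^B\subseteq\R^S$ be the space of functions supported on $B$.
The unit vectors of any cube are denoted $e_i$.

A \emph{cap} of $S$ is a set $C=\{v\in S:\ell(v)>0\}$ with $\ell$
affine; we may assume that $\ell$ has no zeros in $S$. Let
\[
V(C)=\{f1_C: f\textrm{ affine}\}\subseteq\R^S.
\]
For $t\geq1$, define
\[
r_t(S)=\max\,\dim\big(V(S)+V(C_1)+\cdots+V(C_{t-1})\big),
\]
where the $C_i$ range over the caps of $S$. This number is
nondecreasing in $S$ and in $t$, and is at most $\min(t\rk S,|S|)$.
Call the pair $(S,t)$ \emph{full} if $r_t(S)=t\rk S$. In that case
$(S,t')$ is full for all $t'\leq t$.

The map $g$ is linear on each region of the arrangement
\[
\ell_i(v)=0,\qquad 1\leq i\leq k,\quad v\in Q_n.
\]
A region is determined by the caps $C_i=\{\ell_i>0\}$, and its
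image is an open subset of $V(Q_n)+V(C_1)+\cdots+V(C_k)$.
Therefore, as shown in \cite[Section 4]{CMS},
\[
\dim\Im(g)=r_{k+1}(Q_n).
\]

If $j$ caps of $S$ satisfy $V(C_1)+\cdots+V(C_j)=\R^B$, then
working modulo $\R^B$ gives
\begin{equation}\label{peel}
r_{t+j}(S)\geq|B|+r_t(S\setminus B).
\end{equation}
Call a cap $B$ \emph{basic} if it is a basis of $S$; then
$V(B)=\R^B$. For example, balls are basic caps of $Q_n$. If $B$ is
basic, $\rk(S\setminus B)=\rk S$, and $(S\setminus B,t-1)$ is full,
then $(S,t)$ is full by (\ref{peel}).

A \emph{face} of $S$ is its intersection with a face of its convex
hull.

\begin{nproposition}\label{caps}
Every affinely independent cap $D$ of a face of $S$ is contained in
a basic cap of $S$. In particular, $S$ has a basic cap.
\end{nproposition}

\begin{proof}
Subtracting a large multiple of a function which is zero on the
face and positive on the rest of $S$, we see that $D$ is a cap of
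$S$. Suppose it is not a basis. Choose an affine $f$ which vanishes
on $D$ and is positive somewhere on $S$, and then a generic $\ell$
defining $D$. The ratios $-\ell(v)/f(v)$, for $v\in S$ with
$f(v)>0$, are positive and distinct. If $\tau$ slightly exceeds the
least of them, then $\ell+\tau f$ defines a cap $D\cup\{v\}$ with
$v\notin\aff D$. Repeat.
\end{proof}

\section{The images of neighboring regions.}\label{sec:walls}

We can go on removing basic caps only until the remaining points
lie in a hyperplane. We now show how to continue inside a subspace.

Let $P=(p_1,\ldots,p_c)$ be an affinely independent sequence in
$S$, and let $E_j=S\cap\aff(p_1,\ldots,p_j)$, with $E_0=\emptyset$.
Let $f_j$ be an affine function which is $0$ at
$p_1,\ldots,p_{j-1}$ and $1$ at $p_j$. For an affine function
$\ell$ whose zero set in $S$ is $E_c$, let $V(\ell,P)$ be the span
of the vectors
\[
|f_j|\,1_{E_j}\quad(1\leq j\leq c)\qquad\textrm{and}\qquad
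f\,1_{\{\ell>0\}}\quad(f\textrm{ affine},\ f|_P=0).
\]
If $E_j=\{p_1,\ldots,p_j\}$, then $|f_j|1_{E_j}$ is the coordinate
vector $1_{p_j}$. The space $V(\ell,P)$ need not come from a cap,
but for lower bounds we may use it as if it did.

\begin{nproposition}\label{wall}
For every subspace $W\subseteq\R^S$ there is a cap $C$ of $S$ with
\[
\dim(W+V(C))\geq\dim(W+V(\ell,P)).
\]
\end{nproposition}

\begin{proof}
We use induction on $c$. For $c=0$, take $C=\{\ell>0\}$. Otherwise
let $P'=(p_1,\ldots,p_{c-1})$ and $\ell^\pm=\ell\pm\epsilon f_c$
for a small $\epsilon>0$. Both functions have zero set $E_{c-1}$.
Let $W'$ be spanned by $W$ and all the generators of $V(\ell,P)$
except $|f_c|1_{E_c}$. An affine function which vanishes on $P$
vanishes on $E_c$, so
\[
W+V(\ell^\pm,P')=W'+\R u^\pm,\qquad\textrm{where }
u^\pm=f_c1_{\{\ell^\pm>0\}}.
\]
Now $u^+-u^-=|f_c|1_{E_c}$. If this vector is outside $W'$, then so
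is $u^+$ or $u^-$. Hence one of the spaces $W+V(\ell^\pm,P')$ has
dimension at least $\dim(W+V(\ell,P))$, and the induction
hypothesis applies to it.
\end{proof}

Let $F$ be a nonempty affine subspace. Say that $P\subseteq S$ is
\emph{independent over $F$} if $\dim\aff(F\cup P)=\dim F+|P|$. In
that case every affine function on $F$ extends to one which
vanishes on $P$. Given a cap $C$ of $S\cap F$, we can therefore
choose $\ell$, generic subject to vanishing on $P$, which defines
$C$ on $S\cap F$. Its zero set in $S$ is $S\cap\aff P$. We call
$V(\ell,P)$ a \emph{lift of $C$ through $P$}. Since $\aff P$ misses
$F$, the restriction of a lift to $S\cap F$ is exactly $V(C)$.

\begin{nproposition}\label{descent}
Let $F$ be spanned by points of $S$ and have codimension $c\leq3$
in $\aff S$. Suppose that $S$ contains $t+1$ disjoint sets of size
$c$, each independent over $F$. Then
\[
r_t(S)\geq r_t(S\cap F)+ct.
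\]
In particular, if $(S\cap F,t)$ is full then so is $(S,t)$.
\end{nproposition}

\begin{proof}
Draw an arrow $P\rightarrow P'$ between two of the given sets if
$\aff P$ meets $P'$. By (\ref{size}), a line contains at most two
vertices of the cube and a plane at most four. So at most one arrow
leaves each set, and some set $P_0$ receives at most one arrow.
Discard the source of that arrow if there is one, and any set other
than $P_0$ if there is not. Call the remaining sets
$P_0,P_1,\ldots,P_{t-1}$. We may assume that $S$ consists of these
sets and $S\cap F$.

The directed cycles among the $P_i$ are disjoint. On each cycle
choose an arrow $P\rightarrow P'$, and order $P'$ so that its point
in $\aff P$ is not last. Order the other sets arbitrarily. Take
caps $C_1,\ldots,C_{t-1}$ which attain $r_t(S\cap F)$, lift $C_i$
through $P_i$, and let $W$ be the sum of $V(S)$ and the lifts.

We claim that $1_p\in W$ for each $p\in P_1\cup\cdots\cup P_{t-1}$.
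This is immediate unless $p$ is the last point of $P_i$ and
$\aff P_i$ contains a further point $p'$ of $S$. In that case
$p'\notin P_0$, and $W$ contains $1_p$ plus a multiple of $1_{p'}$,
so it suffices to prove the claim for $p'$. This process follows
the arrows, and it stops because of the way we ordered the sets.

The affine functions which vanish on $F$ now show that $W$ also
contains $\R^{P_0}$. Thus $W$ contains $\R^{S\setminus F}$, which
has dimension $ct$, and its restriction to $S\cap F$ has dimension
$r_t(S\cap F)$. Finally, use Proposition \ref{wall} to replace the
lifts by caps, one at a time.
\end{proof}

\section{Sets with points to spare.}\label{sec:spare}

We will use the matroid base packing theorem in the following form.

\begin{theorem} \cite{Edmonds}
The set $S$ contains $s$ disjoint bases if and only if
$|S\setminus A|\geq s\,(\rk S-\rk A)$ for all $A\subseteq S$.
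\end{theorem}

In particular, $S$ contains $s$ disjoint bases if $|S|\geq s\rk S$
and
\begin{equation}\label{dense}
\frac{|A|}{\rk A}\leq\frac{|S|}{\rk S}\qquad
\textrm{for all nonempty }A\subseteq S.
\end{equation}

\begin{nproposition}\label{spare}
Let $q\geq10$, and let $S\subseteq Q_q$ have rank $q+1$. If $S$
contains $t+1$ disjoint bases and $|S|\geq t(q+1)+2^{q-4}$, then
$(S,t)$ is full.
\end{nproposition}

\begin{proof}
We repeatedly replace $(S,t)$ by a smaller pair, in which $S$ again
contains $t+1$ disjoint bases, until $t=1$. Write
$x(A)=|A|-(t+1)\rk A$. At the start, $x(S)\geq2^{q-4}-q-1$.

Suppose $t\geq2$, and take a basic cap $B$. If $S\setminus B$
contains $t$ disjoint bases of $S$, pass to $(S\setminus B,t-1)$.
This does not change $x(S)$.

Otherwise some $A\subseteq S\setminus B$ satisfies
$|S\setminus B|-|A|<t\,(\rk S-\rk A)$. This follows from Edmonds's
theorem, or by taking $A=S\setminus B$ if the rank has dropped.
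Hence $\rk A<\rk S$ and
\begin{equation}\label{loss}
x(A)\geq x(S)+1-\rk A\geq x(S)-(\rk S-2).
\end{equation}
Replace $A$ by a set maximizing $x$ among the subsets of $S$ of
rank less than $\rk S$. It satisfies the outer inequality in
(\ref{loss}), it equals $S\cap\aff A$, and by Edmonds's theorem it
contains $t+1$ disjoint bases. Pass to $(A,t)$, and call this step
a \emph{descent}.

We claim that no descent lowers the rank by more than $3$. By
(\ref{size}), a set of rank $j$ has $x\leq2^{j-1}-3j$. By
(\ref{loss}), each of the first five descents produces a set with
\[
x(A)\geq2^{q-4}-q-1-(5q-15)>2^{q-5}-3(q-4),
\]
since $2^{q-5}>3q-2$. The right side is the maximum of $2^{j-1}-3j$
for $0\leq j\leq q-4$. So the rank stays at least $q-3$, and there
are at most four descents. It remains to rule out a first descent
from rank $q+1$ to rank $q-3$. That would give
$2^{q-4}-2q\leq x(A)\leq2^{q-4}-3(q-3)$, which is false for
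$q\geq10$.

Each basis of $S$ contains $\rk S-\rk A$ points which are
independent over $\aff A$, so Proposition \ref{descent} applies to
every descent. The final pair is full because $t=1$, and therefore
so are all the earlier ones.
\end{proof}

\section{From the cube to a union of cosets.}\label{sec:code}

Order $Q_m$ by the \emph{height}
$\lambda(z)=\sum_j(1+2^j\epsilon)z_j$, for a small $\epsilon>0$.
Points with more ones are higher, and the lowest points are
$0,e_1,\ldots,e_m,e_1+e_2$, in that order. For
$S\subseteq Q_d\times Q_m$ and $y\in Q_d$, the \emph{fiber} $S_y$
is the set of points $(y,z)$ of $S$, ordered by height.

\begin{nproposition}\label{stack}
Let $S\subseteq Q_d\times Q_m$ and $Y\subseteq Q_d$. Suppose that
each $y\in Q_d$ has $\nu(y)\leq|S_y|$ neighbors in $Y$, and let
$S_y^-$ be $S_y$ without its $\nu(y)$ highest points. If $S_y^-$ is
affinely independent for all $y\in Y$, then there are caps $C_c$ of
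$S$, one for each $c\in Y$, with
\[
\sum_{c\in Y}V(C_c)=\R^B,\qquad\textrm{where }
S\setminus B=\bigcup_{y\notin Y}S_y^-.
\]
\end{nproposition}

\begin{proof}
For each $y$, number its neighbors in $Y$ in any way, and assign to
the $j$th one the $j$ highest points of $S_y$. Let $C_c$ consist of
$S_c$ and the $d$ sets assigned to $c$. Choose $\tau_i$ just below
the least height in the set assigned to $c$ in direction $i$. Then
$C_c$ is the cap defined by
\begin{equation}\label{functional}
\lambda(z)-\tau_0-\sum_{i=1}^d(\tau_i-\tau_0)\,|y_i-c_i|
\end{equation}
for $\tau_0$ sufficiently negative. (On the cube, $|y_i-c_i|$ is an
affine function.)

The vector $|y_i-c_i|1_{C_c}$ is the indicator of an assigned set.
Taking differences, $\sum V(C_c)$ contains $1_p$ for the $\nu(y)$
highest points $p$ of every fiber $S_y$. Modulo these, $V(C_c)$
consists of the affine functions on $S_c^-$, which are all the
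functions on that set. Every $C_c$ lies in $B$, so the result
follows.
\end{proof}

Now suppose that $n+1$ is not a power of $2$. Define integers
$a,\rho,b$ by
\[
2^{a-1}<n+1<2^a,\qquad\rho=2^a-n-1,\qquad2^{b-1}\leq\rho<2^b,
\]
and let
\[
m=a-b\geq1,\qquad d=n-m,\qquad\theta=\rho/2^b\geq1/2.
\]
Identify $\F_2^b$ with $\{0,\ldots,2^b-1\}$ by binary expansion,
and let $J$ consist of its $\rho$ largest elements. Make a list
$h_1,h_2,\ldots$ in which $0$ appears $2^m-m-1$ times, each element
of $J$ appears $2^m-1$ times, and every other element appears $2^m$
times. Its length is $2^a-\rho-m-1=d$. For $y\in Q_d$ let
$\sigma(y)=\sum y_ih_i\in\F_2^b$, and let
\[
K=\sigma^{-1}(0),\qquad U=\sigma^{-1}(J).
\]
The number of neighbors of $y$ in the code $K$ is the multiplicity
of $\sigma(y)$ in the list. We have
\[
|U|=\theta\,2^d,\qquad2^n=|K|(n+1)+|U|.
\]

The next proposition is the source of our spare points. It asks for
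only $d+1$ dimensions from each cap of $U$, and returns $n+1$.

\begin{nproposition}\label{absorb}
Suppose that $t>d$ and $r_t(U)=t(d+1)$. Then
\begin{enumerate}
\item[(a)] $r_{|K|+t-1}(Q_n)\geq\min\big(2^n,\,(|K|+t-1)(n+1)\big)$,
\item[(b)] $r_{|K|+t}(Q_n)\geq\min\big(2^n,\,(|K|+t)(n+1)-m\big)$.
\end{enumerate}
\end{nproposition}

\begin{proof}
Write $Q_n=Q_d\times Q_m$, and identify $Q_d$ with the face $z=0$.
Choose caps $C_1,\ldots,C_{t-1}$ of $Q_d$ which attain $r_t(U)$
when restricted to $U$, and let $W_0=V(Q_d)+\sum V(C_i)$.

(a) The evaluations at the points of $U$ span the dual of $W_0$.
The evaluations at $0,e_1,\ldots,e_d$ are independent, because
$W_0$ contains the affine functions. So there is a set
$U_0\subseteq U\cup\{0\}$ of size $t(d+1)$, containing $0$ and
every $e_i$ which lies in $U$, such that $W_0$ restricts onto
$\R^{U_0}$.

Call $e_1,\ldots,e_d$ and the points of $U\setminus U_0$
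\emph{gaps}. There are $|U|-(t-1)(d+1)$ of them. Give distinct
labels $(i,j)$, with $1\leq i<t$ and $1\leq j\leq m$, to as many
gaps as possible, starting with the label $(i,1)$ for $e_i$. The
number of unlabelled gaps is
\[
u=\max\big(0,\,|U|-(t-1)(n+1)\big).
\]
Over a gap $y$ with label $(i,j)$, mark the point $(y,e_j)$ and put
it in a set $P_i$. Over an unlabelled gap $y$, mark $(y,e_1)$. Let
$G$ be the set of marked points.

The $z$-coordinates of the points of $P_i$ are distinct unit
vectors. Hence $P_i$ is independent over the subspace $z=0$, and
$\aff P_i$ contains no other vertex of the cube. A lift of $C_i$
through $P_i$ therefore contains $\R^{P_i}$.

Apply Proposition \ref{stack} to $S=Q_n\setminus G$ and
$Y=K\setminus\{0\}$. Removing $0$ from $K$ lowers $\nu(e_i)$ by
one, so the sets $S_y^-$ have the following $z$-coordinates:
\[
\begin{array}{ll}
\{0,e_1,\ldots,e_m\} & \textrm{if $y\in K$ is not a gap},\\
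\{0,e_2,\ldots,e_m,e_1+e_2\} &
\textrm{if $y\in K$ is a gap (this forces $m\geq2$)},\\
\{0\} & \textrm{if $y\in U_0\setminus\{0\}$},\\
\emptyset & \textrm{otherwise}.
\end{array}
\]
We obtain $|K|-1$ caps, with
$S\setminus B=U_0\cup\{(0,e_1),\ldots,(0,e_m)\}$. Extend them to
caps of $Q_n$.

Let $W$ be the sum of the spaces of these caps, $V(Q_n)$, the $t-1$
lifts, and the $u$ coordinate lines of the marks over unlabelled
gaps. Then $W$ contains $\R^G$, and hence $\R^{G\cup B}$. It
contains the function $z_j$, and hence $1_{(0,e_j)}$. It also
restricts onto $\R^{U_0}$. Therefore $W=\R^{Q_n}$. Deleting the $u$
lines and applying Proposition \ref{wall} to each lift gives
$r_{|K|+t-1}(Q_n)\geq2^n-u$, which is (a).

(b) Repeat the argument with $Y=K$, with $U_0\subseteq U$, and with
$U\setminus U_0$ as the set of gaps. Now $S\setminus B=U_0$ and
$u=\max(0,\,|U|-t(n+1)+m)$.
\end{proof}

We also need to know that $U$ is not concentrated on a hyperplane.

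\begin{theorem} \cite{Erdos}
An affine equation in which at least $w$ variables have nonzero
coefficients holds on at most a fraction
$\binom{w}{\lfloor w/2\rfloor}2^{-w}$ of the vertices of a cube.
\end{theorem}

For a face $F$ of $Q_d$, let $w(F)$ be the minimum, over the
nonzero linear forms $\kappa$ on $\F_2^b$, of the number of free
coordinates $i$ of $F$ with $\kappa(h_i)=1$. By construction,
\begin{equation}\label{weight}
w(Q_d)\geq2^{b-1}(2^m-1)\geq2^{a-2}.
\end{equation}

\begin{nproposition}\label{spread}
If $w(F)\geq6$, then $|U\cap F|=\theta|F|$, and a hyperplane of
$\aff F$ contains at most $\frac58\theta|F|$ points of $U$. If
$w(F)\geq7$, it contains at most $\frac{35}{64}\theta|F|$.
\end{nproposition}

\begin{proof}
Since $w(F)>0$, the map $\sigma$ takes all values equally often on
$F$. We may assume that the hyperplane is spanned by vertices, so
that it has an integer equation $\alpha\cdot y=\beta$ in the free
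coordinates, with $\alpha$ primitive. If $\alpha$ mod $2$ is not of
the form $(\kappa(h_i))_i$, then the congruence
$\alpha\cdot y\equiv\beta\pmod 2$ holds on exactly half of
$U\cap F$. Otherwise $\alpha$ has at least $w(F)$ nonzero entries,
and Erd\H{o}s's theorem gives the bounds $\frac{5}{16}|F|$ and
$\frac{35}{128}|F|$. These suffice, as $\theta\geq\frac12$.
\end{proof}

\section{The dimension of the image of $g$.}\label{sec:dimension}

\begin{ntheorem}\label{main}
For all $n,t\geq1$ we have $r_t(Q_n)=\min(t(n+1),2^n)$.
Equivalently, for all $n\geq1$ and $k\geq0$,
\[
\dim TM_n^k=\min(nk+n+k,\,2^n-1).
\]
\end{ntheorem}

\begin{proof}
Let $s=\lfloor2^n/(n+1)\rfloor$. It suffices to show that
\begin{equation}\label{goal}
r_s(Q_n)=s(n+1)\qquad\textrm{and}\qquad r_{s+1}(Q_n)=2^n.
\end{equation}
If $n+1$ is a power of $2$, the Hamming code partitions $Q_n$ into
$s$ balls, and (\ref{goal}) follows from (\ref{peel}), as in
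\cite{CMS}. Assume from now on that it is not.

There are five steps. The first reduces the case $n\geq8$ to a
statement about $U$. The second proves that statement for
$12\leq n\leq14$, and the third for $n\geq16$. For $8\leq n\leq11$
there are too few spare points for Proposition \ref{spare}, and the
fourth step gives direct constructions. The last step treats
$n\leq6$.

\medskip

\noindent 1. Let $t_0=\lfloor|U|/(n+1)\rfloor+1$, so that
$s=|K|+t_0-1$. The first values are as follows.
\[
\begin{array}{c|ccccccc}
n&8&9&10&11&12&13&14\\ \hline
m&1&1&1&1&2&2&3\\
d&7&8&9&10&10&11&11\\
|U|&112&192&320&512&768&1024&1024\\
t_0&13&20&30&43&60&74&69
\end{array}
\]
We have $t_0>d$ for all $n\geq8$. We will show that
\begin{equation}\label{goalU}
r_t(U)=t(d+1),\quad\textrm{where $t=t_0$ if $n\leq14$, and
$t=t_0+1$ if $n\geq16$.}
\end{equation}
Proposition \ref{absorb}(a), applied to $t_0$, then gives the first
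half of (\ref{goal}). For $n\geq16$, the second half follows by
applying it to $t_0+1$. For $n\leq14$ it follows from Proposition
\ref{absorb}(b), since $t_0(n+1)-m\geq|U|$ in each column of the
table.

\medskip

\noindent 2. Let $12\leq n\leq14$. Here $w(Q_d)\geq6$ by the first
inequality in (\ref{weight}). By Proposition \ref{spread}, $U$ has
rank $d+1$, and (\ref{dense}) holds for its subsets of rank $d$.
For subsets of rank $j\leq d-1$ it follows from (\ref{size}),
because
\[
\frac{2^{j-1}}{j}\leq\frac{2^{d-2}}{d-1}\leq\frac{2^{d-1}}{d+1}
\leq\frac{|U|}{d+1}.
\]
The table shows that $|U|\geq t_0(d+1)+2^{d-4}$. So $U$ contains
$t_0+1$ disjoint bases, and Proposition \ref{spare} gives
(\ref{goalU}).

\medskip

\noindent 3. Let $n\geq16$. We will pass to a face of codimension
$L$, where the spare points are numerous enough for Proposition
\ref{spare}. Take $L=1$ if $n\leq20$, and $L=a-3$ otherwise. We
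need the inequalities
\begin{equation}\label{numbers}
d-L\geq\max(14,\,8L+1),\qquad
\frac{\theta}{n+1}-2^{-L-4}\geq(L+2)(d+1)2^{-d}.
\end{equation}
For $n\leq20$ we have $d\geq15$ and $\theta\geq\frac{11}{16}$, and
the second inequality follows from
$\frac1{672}\geq48\cdot2^{-15}$. For $n\geq21$ its left side
exceeds $2^{-2a-1}$. Both inequalities then hold because $d\geq20$
when $a=5$, and $d\geq2^a-2^b-m\geq2^{a-1}-1$ when $a\geq6$.

Choose $L$ coordinates such that every face $F$ obtained by fixing
some of them has $w(F)\geq7$. By (\ref{weight}) any choice works,
unless $21\leq n\leq23$. In those cases $b=4$, and $1$ and $2$ each
appear twice in the list. Choose a coordinate with $h_i=1$ and one
with $h_i=2$. Every nonzero vector still appears among the other
coordinates, so $w(F)\geq8$.

For $i=0,\ldots,L$ we construct a face $F_i$, obtained by fixing
$i$ of the chosen coordinates, and a pair $(S,t)$ with
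$S\subseteq U\cap F_i$ and
\begin{equation}\label{invariant}
|S|\geq\Big(1-\frac{13i}{32L}\Big)\theta|F_i|,\qquad
|S|-t(d-i+1)\geq2^{d-L-4}+(L-i)d.
\end{equation}
The fullness of each pair will imply that of the previous one. We
start with $(U,t_0+1)$, which satisfies (\ref{invariant}) by
(\ref{numbers}).

First note that (\ref{invariant}) makes $S$ span $F_i$ and contain
$t+1$ disjoint bases. Indeed, $|S|\geq\frac{19}{32}\theta|F_i|$.
Write $p=d-i\geq14$. Condition (\ref{dense}) holds in rank $p$ by
Proposition \ref{spread}, since
$\frac{35}{64}<\frac{19}{32}\cdot\frac{14}{15}$. It holds in lower
ranks by (\ref{size}), since
$2^{p-2}/(p-1)\leq\frac{19}{64}2^p/(p+1)$. In particular, the pair
for $i=L$ is full by Proposition \ref{spare}.

Now let $i<L$, $q=d-i-1$ and $M=\theta2^q$. The next chosen
coordinate splits $S$ into two parts $S'$ and $S''$, with
$|S'|\leq|S''|$. Let $F_{i+1}$ be the facet containing $S''$. Every
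basis meets $S'$, so $|S'|\geq t+1$. As long as $t\geq2$ and
$|S'|>t+q$, do the following: extend a basic cap of $S'$ to a basic
cap of $S$, remove it, and decrease $t$ by one. The inequality
$|S'|\geq t+1$ is preserved.

We bound the number of points that $S''$ loses. A step at which
$\rk S'=j$ removes $j$ points of $S'$ and at most $q+2-j$ points of
$S''$. Charge $(q+2-j)/j$ to each of those $j$ points. Number the
points of the original $S'$ by $1,2,\ldots$, so that points removed
earlier get larger numbers, and points never removed get the
smallest. When point $\mu$ is removed we have
$2\leq\mu\leq|S'|\leq M$. Put $E=q-1\geq13$. By Proposition
\ref{spread} and (\ref{size}), the charge of point $\mu$ is at most
\[
\begin{array}{ll}
1/E & \textrm{if }\mu>\frac{35}{64}M,\\[2pt]
2/E & \textrm{if }\mu>2^{q-2},\\[2pt]
(l+3)/(E-l) & \textrm{if }2^{q-l-3}<\mu\leq2^{q-l-2},\quad
0\leq l\leq q-3.
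\end{array}
\]
Since $(l+1)(E-l)\geq E$,
\[
\frac{E}{E-l}=1+\frac lE+\frac{l^2}{E(E-l)}
\leq1+\frac lE+\frac{l^2(l+1)}{E^2}.
\]
So the points with $\mu\leq2^{q-2}$ have total charge at most
\[
\frac{2^q}{E}\sum_{l\geq0}\frac{l+3}{2^{l+3}}
\Big(1+\frac lE+\frac{l^2(l+1)}{E^2}\Big)
=\frac{2^q}{E}\Big(1+\frac{3}{2E}+\frac{34}{E^2}\Big)
<\frac43\cdot\frac{2^q}{E}.
\]
The others have total charge at most
$(M+\frac{35}{64}M-2^{q-1})/E$. As $2^q\leq2M$ and $E\geq8L$, the
set $S''$ loses at most
\[
\Big(\frac{99}{64}+\frac53\Big)\frac ME<\frac{13M}{4E}
\leq\frac{13M}{32L}
\]
points.

Thus $S''$ satisfies the first inequality of (\ref{invariant}) for
$i+1$ throughout, and it always spans $F_{i+1}$. Hence $S$ keeps
its rank, and $|S|-t(q+2)$ is unchanged. If $t$ reaches $1$, the
pair is full and we are done. Otherwise we stop with
$t+1\leq|S'|\leq t+q$. Then $(S'',t)$ satisfies the second
inequality of (\ref{invariant}) for $i+1$, and by Proposition
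\ref{descent} its fullness implies that of $(S,t)$. This proves
(\ref{goalU}).

\medskip

\noindent 4. Let $8\leq n\leq11$. In each case we remove points
using (\ref{peel}), at the rate of $d+1$ points for each cap, and
check that the remaining points span $\R^d$. In this step, vertices
are added modulo $2$.

\smallskip

\emph{The case $n=8$.} Take $h_i=i$. Then $K$ is the Hamming code,
and $U=Q_7\setminus K$ is partitioned by the sets
\[
D_c=\{c+e_1\}\cup\{c+e_1+e_i:2\leq i\leq7\},\qquad c\in K.
\]
Join $c$ to $c'=c+e_1+e_i+e_{i+1}$ for $i=2,4,6$. Adding to $D_c$
either of the points $c'+e_1+e_i$ and $c'+e_1+e_{i+1}$ of $D_{c'}$
gives a basis. It is a cap of $U$, because a ball together with one
point at distance $2$ from its center is a cap of the cube.

This graph on $K$ consists of two $3$-cubes, and $0$ is antipodal
to $\mathbf1=(1,\ldots,1)$ in one of them. Choose this pair and an
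antipodal pair in the other. Each of the remaining $12$ codewords
$c$ has exactly one chosen neighbor $c'$, and we obtain $12$
disjoint basic caps. We may arrange that they leave the points of
$D_0$ with $i=2,4,6$ and the points of $D_{\mathbf1}$ with
$i=3,5,7$. These, together with $e_1$ and $\mathbf1+e_1$, span
$\R^7$. So $(U,13)$ is full.

\smallskip

\emph{The case $n=9$.} Name the coordinates
$x_1,x_1',x_2,\ldots,x_7$ after their vectors in the list. Apply
Proposition \ref{stack} to $U$, with $z=x_2$, with $y$ the other
seven coordinates, and with $Y=\{y:\sigma(y)=4\}$. For
$\sigma(y)=0,\ldots,7$ the fibers have sizes $1,1,1,1,2,2,2,2$, and
$\nu(y)=1,1,1,1,0,2,0,1$. So $16$ caps remove $144$ points. They
leave the points with $\sigma(y)=6$, and those with $\sigma(y)=7$
and $x_2=0$.

The projection of the remainder to $(x_3,\ldots,x_7)$ consists of
the two squares
\[
\{x_3=1,\ x_4\neq x_5,\ x_6=x_7\},\qquad
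\{x_3=0,\ x_4=x_5,\ x_6\neq x_7\},
\]
which lie in skew planes of $\R^5$. Over each of their vertices lie
six vertices of a $3$-cube, and any five of these span that cube.
Call these sets $X_1,\ldots,X_4$ and $Z_1,\ldots,Z_4$, in cyclic
order around the two squares. A subset spans $\R^8$ if it meets
three of the $X_i$ and three of the $Z_i$, and has five points in
one of these sets.

Let $X,X'$ be adjacent $X_i$'s with $|X|\geq5$. Extend a basic cap
of $X$ to the face $X\cup X'\cup Z_1\cup Z_2$, and then to the
whole set. The result has four points in $X$, one in each of
$X',Z_1,Z_2$, one in the union of the other two $X_i$, and one in
$Z_3\cup Z_4$. Remove such caps for $(X,X')=(X_1,X_2)$, then
$(X_2,X_1)$. Now $|X_3|+|X_4|=10$; say $|X_3|\geq5$, and remove a
third cap for $(X_3,X_4)$. Three of the $X_i$ and all the $Z_i$
remain nonempty, and $|Z_3|+|Z_4|=9$. So the remainder spans, and
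$(U,20)$ is full.

\smallskip

\emph{The case $n=10$.} Let $z\in Q_4$ be the coordinates with
$h_i\geq4$, and let $y\in Q_5$ be the others. Each fiber $U_y$
consists of the eight odd vertices of $Q_4$ and one antipodal pair
of even vertices. This pair is $\{0,\mathbf1\}$ exactly when
$\sigma(y)=3$. Fix such a point $y_0$; its neighbors have
$\sigma\neq3$. Let $B_0$ consist of the five lowest points over
$y_0$ and the lowest point over each neighbor of $y_0$. It spans
$\R^9$.

Apply Proposition \ref{stack} to $S=U\setminus B_0$ and
$Y=Q_5\setminus\{y_0\}$. Over a neighbor of $y_0$, the set $S_y^-$
consists of $e_2,e_3,e_4$ and two antipodal vertices with two ones
each. Over the other points of $Y$, it consists of $e_1,\ldots,e_4$
and one even vertex. These sets are independent, and $S_{y_0}^-$ is
empty. So the spaces of the $31$ caps add up to $\R^S$.

We must check that these are caps of $U$. The function
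(\ref{functional}) is negative on $B_0$ unless $c$ is a neighbor of
$y_0$. Put these five centers first in every numbering. Then all
the points assigned to them have at least three ones, so we may
take $\tau_i\geq3$. Choose $\tau_0$ between $\lambda(e_1)$ and
$\lambda(e_2)$. This excludes the point of $B_0$ over $c$. At
distance two or more from $c$, the function is at most
$4+1-6+O(\epsilon)<0$. Hence $(U,32)$ is full, and so is $(U,30)$.

\smallskip

\emph{The case $n=11$.} Here $U$ is the product of $Q_6$ with the
set of odd vertices of $Q_4$. Apply Proposition \ref{stack} with
$Y=\{y\in Q_6:y_1+y_2+y_3\textrm{ even}\}$, so that $\nu=3$
everywhere. The five lowest odd vertices form a simplex. Thus $32$
caps remove $352$ points, and leave the vertex set of a product of
a $4$-simplex, a $3$-simplex and a $3$-cube. View it as a
$5\times4$ array of copies of $Q_3$, with points $(i,j,v)$.

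A vertex of this product, together with its ten neighbors, is a
basic cap. Let $v_1,v_2,v_3$ be distinct even vertices of $Q_3$.
The six caps centered at $(1,j,v_j)$ and $(2,j,v_j+\mathbf1)$, for
$j=1,2,3$, are disjoint. Remove them. Rows $1$ and $2$ keep eight
points each, and in each other row the cubes have sizes $6,6,6,8$.

Suppose that no row is empty, and that some row has no empty cube
and has a cube with at least five points. Then the set spans
$\R^{10}$. By Proposition \ref{caps}, there is a basic cap with
four points in that cube, one in each other cube of its row, and
one in each other row. Remove such caps for the first two cubes of
row $3$. Row $4$ has now lost two points. Remove a cap for one of
its first three cubes which still has six points, and then a cap
for its fourth cube. No row is empty, and row $5$ has lost only
four points, so the remainder spans. Hence $(U,43)$ is full.

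\medskip

\noindent 5. It remains to treat $n=2,4,5,6$. For $n=2,4,6$ we have
$2^n=s(n+1)+1$. Every vertex is a cap, so in these cases the second
half of (\ref{goal}) follows from the first. For $n=2$ the first
half is trivial. We write vertices as subsets of $\{1,\ldots,n\}$.

For $n=4$, take the caps
\[
C_1=\{\emptyset,1,2,12,123,124\},\qquad
C_2=\{\emptyset,3,4,34,13,23\}.
\]
Each is a ball together with a point at distance $2$ from its
center. Suppose that $f_0+f_11_{C_1}+f_21_{C_2}=0$, with the $f_i$
affine. The five points outside $C_1\cup C_2$ span the hyperplane
$x_4=1$, so $f_0=\alpha(1-x_4)$. Each $C_i\setminus\{\emptyset\}$
is a basis, so $f_1=f_2=-f_0$. Evaluating at $\emptyset$ gives
$\alpha=0$. Hence $r_3(Q_4)=15$.

For $n=5$, the balls centered at $\emptyset,123,345,1245$ are
disjoint. Their complement is the $3$-cube in the subspace $F$
given by $x_1+x_2=x_4+x_5=1$. Since $r_2(Q_3)=8$, we get
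$r_6(Q_5)=32$. Now remove only the first three balls. The fourth
splits into the pairs $\{124,145\}$, $\{125,1245\}$ and
$\{245,12345\}$, each independent over $F$. Proposition
\ref{descent} gives $r_5(Q_5)\geq18+8+4=30$.

For $n=6$, take the code whose parity check matrix has columns
$1,\ldots,6\in\F_2^3$. The eight balls around its words are
disjoint, and their complement is a coset of the code. The nonzero
words of the dual code have weight at least $3$. So the functions
$1$ and $1-2x_i$ are pairwise orthogonal on this coset, which
therefore spans $\R^6$. Hence $r_9(Q_6)=63$.
\end{proof}

By (\ref{chain}), Theorem \ref{main} also gives a combinatorial
proof of the theorem of Mont\'ufar and Morton which does not rely
on secant varieties. In the language of neural networks, it gives
the following exact threshold.

\begin{corollary}
The functions on $Q_n$ which are a sum of an affine function and
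$k$ rectified linear units $\max(0,\ell_i)$ form a set with
nonempty interior in $\R^{Q_n}$ if and only if
$k\geq2^n/(n+1)-1$.
\end{corollary}

\begin{proof}
This set is $\Im(g)$, a finite union of polyhedral cones. It has
nonempty interior exactly when its dimension is $2^n$.
\end{proof}

\end{document}
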